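\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[Phaseless far-field data of single plane waves]{Uniqueness for polyhedra
and other scatterers with corners from phaseless far-field data of single plane
waves at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the modulus of the far-field pattern at one frequency determines
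a scatterer in $\R^3$ when the incident fields are single plane waves, with no
superposition and no reference object. Translations leave these data unchanged.
We prove that there is no other ambiguity for any sound-soft Lipschitz obstacle
with two opposite corners, provided that the wave number avoids a countable set
which depends only on that obstacle. The competing obstacle is arbitrary. This
covers all Lipschitz polyhedra, whether or not they are convex or connected. The
same holds for bounded refractive indices $n\ge1$ with two opposite corners,
although the corresponding statement in the Born approximation is false.
The proofs rest on two properties of the far-field pattern at complex directions.
The forward amplitude has no factor in common with its conjugate, and near the
forward direction the far-field pattern is dominated at infinity by the wave
diffracted at both corners.
\end{abstract}

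\maketitle

\section{Introduction}\label{sec1}

In optics, radar and particle scattering one often records only the intensity of
a wave far from the target. This paper deals with the recovery of the target from
such measurements when it is illuminated by one plane wave at a time.

We first describe the scattering problems. An \emph{obstacle} is a nonempty
bounded open set $D\subset\R^3$ with Lipschitz boundary and connected exterior
$\Omega:=\R^3\setminus\ov D$. It may have several components. Let
$u^i(x,d)=e^{ikd\cdot x}$ be the plane wave with wave number $k>0$ and direction
$d\in\Sp^2$. If $D$ is sound-soft, the total field $u=u^i+u^s$ solves
\begin{equation}\label{obs}
\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa D.
\end{equation}
For an inhomogeneous medium it solves
\begin{equation}\label{med}
\Delta u+k^2nu=0\ \text{ in }\R^3.
\end{equation}
We call the refractive index $n$ \emph{admissible} if $m:=n-1$ is bounded,
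measurable, nonnegative and compactly supported. In both problems $u^s$ satisfies
the Sommerfeld radiation condition. Both are well posed \cite{CK,Kirsch,M}, and
the far-field pattern $u^\infty$ is defined by
\[
u^s(x,d)=\frac{e^{ik|x|}}{|x|}\Big\{u^\infty(\hat x,d)+O(|x|^{-1})\Big\},
\qquad \hat x=x/|x|,\quad |x|\to\infty.
\]

It is classical that $u^\infty$ on $\Sp^2\times\Sp^2$, at one wave number,
determines $D$ or $n$ \cite{CK,Kirsch}. For sound-soft polyhedra one incident
direction is enough \cite{AR}. There are also uniqueness results for phaseless
near-field data; see, e.g., \cite{K14,N15}.

Much less is known about the phaseless far-field pattern $|u^\infty|$, whose square
is the differential cross section. Moving the scatterer by $\ell\in\R^3$ replaces
$u^\infty$ by
\begin{equation}\label{TI}
u^\infty_\ell(\hat x,d)=e^{ik\ell\cdot(d-\hat x)}u^\infty(\hat x,d),
\end{equation}
so the location is lost \cite{KR}. The basic question is whether anything else is
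lost. Majda \cite{Majda} obtained shape information on smooth convex obstacles in
the high-frequency limit, and Liu and Zhang \cite{LZ} determined the radius of a
ball. In physics the question appears as the recovery of the phase from unitarity.
Newton \cite{Newton} and Martin \cite{Martin} solved this problem for spherically
symmetric scattering under a smallness condition, and Itzykson and Martin \cite{IM}
studied it for entire amplitudes by means of their complex zeros. Unitarity alone
does not give uniqueness \cite{Crichton}; see \cite{MR} for a recent account.

For scatterers without symmetry, uniqueness at a fixed frequency has been obtained
by changing the experiment. Xu, Zhang and Zhang \cite{XZZ} used superpositions of two
plane waves. They reduced the ambiguity to a constant phase and a conjugation, which
they removed through the spectrum of the far-field operator. They also pointed out
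that no uniqueness result was available for single plane waves. Other works add a
known reference object or known background potentials \cite{JLZ,N16,XZZ2,ZG}.

Here we keep the original experiment. We prove that $|u^\infty|$ at one wave number
determines, up to translation, every sound-soft obstacle and every admissible medium
with two opposite corners, except for countably many wave numbers. No corner
condition, size bound or topological restriction is imposed on the competing
scatterer. We know of no published result of this kind, even for a cube.

As in Fourier phase retrieval \cite{Walther} and in \cite{IM}, the danger is that
some complex zeros of $u^\infty$ can be replaced by their conjugates. We show that
the exchanged zeros must avoid the complex forward directions $\hat x=d$. This uses
the optical theorem and the well-known Herglotz property of the forward amplitude
\cite{Norris,SGK}. We then show that such zeros cannot exist. For this we test the
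field against large complex exponentials at a corner, as in \cite{BPS,Ikehata}, and use
a blow-up argument in the spirit of \cite{SS}. The new point is to use two corners at
once. Near the forward direction the leading term then comes from multiple scattering,
and it is a function of $\hat x$ times a function of $d$.

Section \ref{sec2} states the results. Section \ref{sec3} establishes the required
properties of the far-field patterns at complex directions, and Section \ref{sec4}
proves the results. Section \ref{sec5} discusses what remains open.

\section{The main results}\label{sec2}

We say that an obstacle $D$ has \emph{two opposite corners} $p,q\in\pa D$ if there
are $e\in\Sp^2$ and $\delta\in(0,1)$ such that
\begin{equation}\label{corner}
(p-x)\cdot e\ge\delta|p-x|,\qquad (x-q)\cdot e\ge\delta|x-q|,
\qquad\forall x\in\ov D.
\end{equation}
In other words, $D$ lies in two opposite circular cones with vertices $p$ and $q$.
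The boundary need not be conical or piecewise smooth near these points. We say that
an admissible index $n$ has two opposite corners if $m$ vanishes outside such a set $D$
and $m|_D$ has positive limits at $p$ and $q$.

Let $u_j^\infty$ be the far-field pattern of the obstacle $D_j$, or of the index $n_j$,
for $j=1,2$.

\begin{theorem}\label{main}
$(i)$ Let $D_1$ be a sound-soft obstacle with two opposite corners. There is a
countable set $\cE\subset(0,\infty)$, depending only on $D_1$, with the following
property. If $D_2$ is any sound-soft obstacle and
\begin{equation}\label{data}
|u_1^\infty(\hat x,d)|=|u_2^\infty(\hat x,d)|,\qquad\forall\hat x,d\in\Sp^2,
\end{equation}
at one wave number $k\notin\cE$, then $D_2=D_1+\ell$ for some $\ell\in\R^3$.

$(ii)$ Let $n_1$ be an admissible index with two opposite corners. There is a
countable set $\cE\subset(0,\infty)$, depending only on $n_1$, with the following
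property. If $n_2$ is any admissible index and \eqref{data} holds at one wave number
$k\notin\cE$, then $n_2=n_1(\cdot-\ell)$ for some $\ell\in\R^3$.
\end{theorem}

If the convex hull of $\ov D$ is a polytope, then \eqref{corner} holds for any $e$
which is not orthogonal to a difference of two of its vertices. This gives the
following consequence.

\begin{corollary}\label{poly}
Theorem $\ref{main}$ applies to every sound-soft polyhedral obstacle $D_1$, and to
every index which equals a constant greater than $1$ in such a $D_1$ and equals $1$
outside.
\end{corollary}

The recovery of the phase uses very little about the second scatterer. Let
\[
\Sigma:=\{\omega\in\C^3:\omega\cdot\omega=1\},
\]
where the dot product is bilinear. A holomorphic function on $\Sigma$ is determined by
its values on $\Sp^2$. For a function $B$ on $\Sigma\times\Sigma$ put
$B^*(\theta,\omega):=\ov{B(\bar\theta,\bar\omega)}$, and similarly on $\Sigma$.
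Let $\cA_k$ be the class of holomorphic functions $B$ on $\Sigma\times\Sigma$ such that
\begin{gather}
|B(\theta,\omega)|\le Ce^{C(|\theta|+|\omega|)}\quad\text{for some }C,\label{type}\\
B(\theta,\omega)=B(-\omega,-\theta),\label{recip}\\
\I B(d,d)=\frac{k}{4\pi}\int_{\Sp^2}|B(\hat x,d)|^2ds(\hat x),
\qquad\forall d\in\Sp^2.\label{optical}
\end{gather}
The last two conditions are reciprocity and the optical theorem. The class $\cA_k$ is
invariant under $B\mapsto-B^*$.

\begin{theorem}\label{main2}
Let $u_1^\infty$ be as in Theorem $\ref{main}$ $(i)$ or $(ii)$. The set $\cE$ can be
chosen so that the following holds. If $k\notin\cE$, $B\in\cA_k$ and
$|B|=|u_1^\infty|$ on $\Sp^2\times\Sp^2$, then one of the functions $B$, $-B^*$ equals
$e^{ik\ell\cdot(d-\hat x)}u_1^\infty(\hat x,d)$ on $\Sp^2\times\Sp^2$ for some
$\ell\in\R^3$.
\end{theorem}

\begin{remark}
(i) Since $|u_j^\infty|^2$ is real-analytic, it suffices to assume \eqref{data} on a
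nonempty open subset of $\Sp^2\times\Sp^2$.

(ii) In the Born approximation the data are values of $|\widehat m|$, which are the
same for $m(x)$ and $m(-x)$. Theorem \ref{main} (ii) is therefore an effect of multiple
scattering.

(iii) Any obstacle acquires two opposite corners when two arbitrarily small cubes are
placed sufficiently far away on opposite sides of it. Unlike a reference ball, these
cubes need not be known.
\end{remark}

\section{The far-field patterns at complex directions}\label{sec3}

Throughout, $E_\omega(x):=e^{ik\omega\cdot x}$ and
$\Phi_k(x,y):=e^{ik|x-y|}/(4\pi|x-y|)$. The pairing $\langle\cdot,\cdot\rangle$ is
bilinear, and the unit normal $\nu$ points into $\Omega$.

\subsection{Holomorphic continuation}

Let $k\ne0$ be real. We call a solution radiating if it behaves like $e^{ik|x|}/|x|$,
also when $k<0$. For an obstacle, let $N_k:H^{1/2}(\pa D)\to H^{-1/2}(\pa D)$ map the
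trace of a radiating solution in $\Omega$ to its normal derivative. By Green's formula,
$4\pi u^\infty(\hat x,d)=-\langle\pa_\nu u,E_{-\hat x}\rangle$. Thus $u^\infty$ is the
restriction to $\Sp^2\times\Sp^2$ of the function $A=A(\theta,\omega;k)$ given by
\begin{equation}\label{Aobs}
4\pi A=-\langle\pa_\nu E_\omega,E_{-\theta}\rangle
+\langle N_kE_\omega,E_{-\theta}\rangle .
\end{equation}
For a medium, let $T_k$ be the compact operator on $L^2(\R^3)$ with kernel
$\sqrt{m(x)}\,\Phi_k(x,y)\sqrt{m(y)}$. The Lippmann--Schwinger equation gives
\begin{align}
4\pi A&=k^2\big\langle(I-k^2T_k)^{-1}\sqrt m E_\omega,\sqrt mE_{-\theta}\big\rangle
\label{Amed1}\\
&=k^2\int mE_\omega E_{-\theta}\,dx
+k^4\iint G_k(x,y)\,(mE_{-\theta})(x)\,(mE_\omega)(y)\,dx\,dy,\label{Amed2}
\end{align}
where
\[
G_k(x,y)=\Phi_k(x,y)+k^2\big\langle(I-k^2T_k)^{-1}\sqrt m\,\Phi_k(\cdot,y),
\sqrt m\,\Phi_k(x,\cdot)\big\rangle .
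\]
These formulas imply \eqref{type}, while \eqref{recip} and \eqref{optical} are
standard \cite{CK}. Hence $A\in\cA_k$ for every obstacle and every admissible index.
Moreover,
\begin{equation}\label{conj}
A(\cdot,\cdot\,;-k)=A(\cdot,\cdot\,;k)^*,\qquad k\in\R\setminus\{0\}.
\end{equation}

We also need complex $k$. The single-layer operator
$S_k:H^{-1/2}(\pa D)\to H^{1/2}(\pa D)$ is entire in $k$, $S_0$ is invertible and
$S_k-S_0$ is compact \cite{M}. Let $\cP$ be the set of $k\in\C$ for which $S_k$
(for a medium, $I-k^2T_k$) is not invertible. By the analytic Fredholm theorem,
$\cP$ is closed and discrete, $0\notin\cP$, and the inverse is meromorphic. So $A$
continues meromorphically in $k$, by \eqref{Amed1} for a medium and by
\begin{equation}\label{Aobs2}
4\pi A=-\langle S_k^{-1}E_\omega,E_{-\theta}\rangle
\end{equation}
for an obstacle. The Green function of the obstacle is
\[
G_k(x,y)=\Phi_k(x,y)-\langle S_k^{-1}\Phi_k(\cdot,y),\Phi_k(x,\cdot)\rangle .
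\]

The following lemma will exclude the alternative $-B^*$ in Theorem \ref{main2}. It is
a pointwise version of the sign argument of \cite{XZZ}, and it needs no corners.

\begin{lemma}\label{sign}
Let $k>0$. For all sufficiently large $\omega\in\Sigma$, the number
$\Rt A(\bar\omega,\omega)$ is negative for a sound-soft obstacle and positive for an
admissible index $n\not\equiv1$.
\end{lemma}

\begin{proof}
Note that $E_{-\bar\omega}=\ov{E_\omega}$. For an obstacle, G{\aa}rding's inequality
for $-N_k$ and the trace inequality give
\[
\Rt\langle N_kE_\omega,\ov{E_\omega}\rangle\le C\|E_\omega\|_{L^2(\pa D)}^2
\le C'(1+|\omega|)\|E_\omega\|_{L^2(D)}^2 .
\]
On the other hand,
$\langle\pa_\nu E_\omega,\ov{E_\omega}\rangle=k^2(|\omega|^2-1)\|E_\omega\|^2_{L^2(D)}$.
The claim follows from \eqref{Aobs}.

For a medium, $|\omega|\to\infty$ implies $|\I\omega|\to\infty$. Along any sequence on
which $\I\omega/|\I\omega|$ converges, the unit vectors
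$\sqrt mE_\omega/\|\sqrt mE_\omega\|_{L^2}$ concentrate near a supporting plane of the
essential support of $m$. Hence they tend weakly to zero. Since $(I-k^2T_k)^{-1}-I$ is
compact, the claim follows from \eqref{Amed1}.
\end{proof}

\subsection{Diffraction by two opposite corners}

In the rest of this section the scatterer has two opposite corners, and we take
$e=(1,0,0)$ in \eqref{corner}.

We attach to it a finite positive measure $\mu$ on $\ov D$ and a kernel $\Gamma_k$.
For a medium, $\mu:=m\,dx$ and $\Gamma_k:=k^4G_k$. For an obstacle, let $u_0$ be
harmonic in $\Omega$, zero on $\ov D$, and tend to $1$ at infinity. Then $u_0>0$ in
$\Omega$, and we set
\[
\mu:=\Delta u_0,\qquad \Gamma_k(x,y):=\frac{G_k(x,y)}{u_0(x)u_0(y)},\quad x,y\in\Omega .
\]

We use the boundary Harnack principle for Lipschitz domains \cite{JK} in the following
form. Let $v$ and $v_0>0$ be harmonic near a boundary point and vanish on the boundary
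there. Then $v/v_0$ is H\"older continuous up to the boundary in a smaller
neighbourhood. Its H\"older norm is at most $C\sup|v|$, with $C$ independent of $v$.
If $v>0$, then $v/v_0$ has a positive lower bound there.

\begin{lemma}\label{kernel}
For $k\notin\cP$ the kernel $\Gamma_k$ is continuous near $(q,p)$, up to the boundary in
the obstacle case. The function $g(k):=\Gamma_k(q,p)$ is holomorphic in
$\C\setminus\cP$ and is not identically zero. For an obstacle and real
$k\notin\cP\cup\{0\}$,
\begin{equation}\label{DN}
\langle N_k\psi_p,\psi_q\rangle=\iint\Gamma_k(x,y)\psi_q(x)\psi_p(y)\,d\mu(x)\,d\mu(y)
\end{equation}
for all smooth $\psi_p$ and $\psi_q$ supported in small fixed neighbourhoods of $p$ and
$q$, respectively.
\end{lemma}

\begin{proof}
For a medium, $G_k-\Phi_k$ is continuous and $G_0(q,p)=\Phi_0(q,p)>0$, which proves the
claims. Consider an obstacle.

Let $v$ solve $\Delta v+k^2v=0$ in $\Omega$ near a boundary point and vanish on $\pa D$
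there. Extend it by zero. Then $\tilde v(x,t):=v(x)e^{kt}$ and $u_0(x)$ are harmonic in
the Lipschitz domain $\Omega\times\R\subset\R^4$. Hence $v/u_0$ is H\"older continuous
up to the boundary, with norm at most $C\sup|v|$, locally uniformly in $k$. We claim
that
\begin{equation}\label{normal}
\pa_\nu v=(v/u_0)\,\mu .
\end{equation}
Let $c$ be the value of $\tilde v/u_0$ at a boundary point, and let $\varepsilon>0$.
Near that point, the functions $\varepsilon u_0\pm\Rt(\tilde v-cu_0)$ and
$\varepsilon u_0\pm\I(\tilde v-cu_0)$ are nonnegative and continuous. They are harmonic
in $\Omega\times\R$ and zero outside, so they are subharmonic. Thus
$|\Delta\tilde v-c\Delta u_0|\le2\varepsilon\Delta u_0$ there. It follows that
$\Delta\tilde v=(\tilde v/u_0)\Delta u_0$, which is \eqref{normal}.

The operator with kernel $G_k$ is bounded on $L^2$ of each ball, locally uniformly in
$k\notin\cP$. The local $L^2$--$L^\infty$ estimate for solutions vanishing on $\pa D$,
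applied first in $x$ and then in $y$, shows that $G_k$ is bounded near $(q,p)$. The
estimate for $v/u_0$, applied in the two variables in turn, now shows that $\Gamma_k$
is H\"older continuous in each variable, uniformly in the other and locally uniformly
in $k$. So $\Gamma_k$ extends continuously, and $g$ is holomorphic.

For $k=0$, the limit of $G_0(x,y)/u_0(y)$ as $y\to p$ is a positive harmonic function
of $x$ near $q$ which vanishes on $\pa D$. Hence $g(0)>0$.

Finally, the radiating solution with trace $\psi_p$ is
$w(x)=\langle\pa_\nu G_k(x,\cdot),\psi_p\rangle$. By \eqref{normal},
$w(x)/u_0(x)=\int\Gamma_k(x,y)\psi_p(y)\,d\mu(y)$ for $x$ near $q$. Applying
\eqref{normal} to $w$ gives \eqref{DN}.
\end{proof}

Next we magnify $\mu$ at $p$. For $r\ge1$ put $c_p(r):=r^{-1}u_0(p+e/r)$ for an obstacle
and $c_p(r):=r^{-3}$ for a medium. Define $\mu_r$ by
\[
\int\psi\,d\mu_r:=\frac1{c_p(r)}\int\psi\big(r(x-p)\big)\,d\mu(x).
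\]
By \eqref{corner}, $\mu_r$ is supported in the cone $K:=\{x:-x_1\ge\delta|x|\}$.

\begin{lemma}\label{blowup}
There is a constant $C$ such that $c_p(r)\ge C^{-1}r^{-C}$ and
$\mu_r(\{|x|\le t\})\le C(1+t)^C$ for all $r\ge1$ and $t>0$. If $\mu_\infty$ is a weak
limit of $\mu_r$ along a sequence $r\to\infty$, then
\[
L(z):=\int e^{z\cdot x}\,d\mu_\infty(x)
\]
does not vanish identically in any neighbourhood of $(1,i,0)$ in the cone
$\{z\in\C^3:z\cdot z=0\}$.
\end{lemma}

\begin{proof}
We first prove the bounds and write $\mu_\infty=\Delta U$, where $U$ has polynomial
growth.

For an obstacle, $\mu_r=\Delta U_r$ with $U_r(x):=u_0(p+x/r)/u_0(p+e/r)$. Harnack's
inequality in the half-space $\{x_1>p_1\}$ shows that $u_0(p+te)$ and $u_0(p+2te)$ are
comparable, uniformly in $t>0$. This gives the bound for $c_p$. Together with the
Carleson estimate and the boundary H\"older estimate \cite{JK}, it also gives
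\[
0\le U_r(x)\le C\max(|x|^\alpha,|x|^\beta)
\]
with $\alpha,\beta>0$ independent of $r$. Testing $\Delta U_r$ with cutoff functions
yields the bound for $\mu_r$. A subsequence of the subharmonic functions $U_r$
converges to some $U$, in $L^1_{\rm loc}$ and locally uniformly outside $K$. Then
$\Delta U=\mu_\infty$, $U\ge0$, $U(e)=1$ and $U(te)\to0$ as $t\downarrow0$.

For a medium, $\mu_r=m(p+x/r)\,dx$, so the bounds are clear. By the Arzel\`a--Ascoli
theorem, $\mu_\infty$ is a positive multiple of Lebesgue measure on a domain
$D_\infty\subset K$ which is one side of an entire Lipschitz graph. Let $U$ be minus
its Newtonian potential, where for $|y|>1$ we subtract from $\Phi_0(x,y)$ its Taylor
polynomial of degree two at $x=0$ (cf.\ \cite{KM}). Then $U\in C^1(\R^3)$,
$\Delta U=\mu_\infty$ and
\begin{equation}\label{growth}
|\nabla U(x)|\le C(1+|x|)\log(2+|x|).
\end{equation}

Suppose now that $L$ vanishes near $(1,i,0)$ in $\{z\cdot z=0\}$. By real-analyticity,
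$L(|\xi|,i\xi)=0$ for all $\xi\in\R^2\setminus\{0\}$. We claim that $U$ is a polynomial
in $\{x_1>0\}$. Write $x=(x_1,x')$. For $\psi\in C_0^\infty(\R^2\setminus\{0\})$ put
\[
H(x):=\int_{\R^2}e^{|\xi|x_1+i\xi\cdot x'}\psi(\xi)\,d\xi,\qquad
Y(t):=\int_{\R^2}U(t,x')H(-t,x')\,dx',\quad t>0 .
\]
The function $H$ is harmonic and rapidly decreasing in each half-space $\{x_1<t\}$.
Green's formula in this half-space gives
\[
Y'(t)=\int H(x_1-2t,x')\,d\mu_\infty(x)
=\int_{\R^2}e^{-2t|\xi|}L(|\xi|,i\xi)\psi(\xi)\,d\xi=0 .
\]
Since $U$ has polynomial growth, $Y(t)\to0$ as $t\to\infty$. So $Y\equiv0$ for every
$\psi$. This means that the Fourier transform of $U(t,\cdot)$ is supported at the
origin. Thus $U(t,\cdot)$ is a polynomial whose degree is bounded independently of $t$.
As $U$ is harmonic, it agrees with a harmonic polynomial $P$ in $\{x_1>0\}$, as claimed.

For an obstacle, it follows that $U=P$ in $\R^3\setminus K$, and $P$ is not constant.
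Its homogeneous part $P_j$ of highest degree $j\ge1$ is harmonic and nonnegative outside
$K$. If $j$ is even, then $P_j\ge0$ everywhere, so $P_j=0$ by the mean value property.
If $j$ is odd, then $P_j$ vanishes in the open set $\{|x_1|<\delta|x|\}$, so again
$P_j=0$. This is a contradiction.

For a medium, it follows that $U=P$ in the connected set $\R^3\setminus\ov{D_\infty}$,
and $\deg P\le2$ by \eqref{growth}. Each first derivative of $U-P$ is harmonic in
$D_\infty$, vanishes on $\pa D_\infty$ and is $O(|x|\log|x|)$ at infinity. The cone
$\{-x_1>\delta|x|/2\}$ is smaller than a half-space, so it carries a positive harmonic
function which is homogeneous of degree greater than one. Comparison with small
multiples of this function gives $\nabla(U-P)=0$ in $D_\infty$. Hence $\mu_\infty=0$,
which is again a contradiction.
\end{proof}

The same construction, applied after the reflection $x\mapsto-x$, defines $c_q(r)$ and
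limit measures at $q$.

The quadric $\Sigma$ is ruled by two families of complex lines. They give two charts
$\omega^\pm:\C^2\to\Sigma$, namely
\begin{equation}\label{chart}
\omega^\pm(s,b):=s\,\zeta(b)\pm(-b,ib,1),\qquad
\zeta(b):=\big(1-b^2,\,i(1+b^2),\,2b\big).
\end{equation}
The map $(\lambda,b)\mapsto\lambda\zeta(b)$ parametrizes $\{z\cdot z=0\}$ near
$(1,i,0)$. Choose $\varepsilon\in(0,1)$ so small that
\[
|\lambda\zeta(b)-(1,i,0)|<\delta/2\quad\text{on}\quad
V:=\{(\lambda,b)\in\C^2:|\lambda-1|<\varepsilon,\ |b|<\varepsilon\}.
\]
Fix either sign in \eqref{chart}. For real $r\ne0$ and $v=(\lambda,b)\in V$ put
\[
\omega_r(v):=\omega^\pm\big(r\lambda/(ik),\,b\big),\qquad\text{so that}\qquad
ik\,\omega_r(v)=r\lambda\zeta(b)+O(1).
\]

\begin{lemma}\label{split}
Let $k\notin\cP\cup\{0\}$ be real. For $r\ge1$, $\theta=\omega_r(v')$ and
$\omega=\omega_r(v)$, set
\[
F_r(v',v):=\frac{4\pi\,e^{ik(\theta\cdot q-\omega\cdot p)}}{c_p(r)c_q(r)}\,
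A(\theta,\omega).
\]
Every sequence $r\to\infty$ has a subsequence along which
\[
F_r(v',v)\to g(k)L_q(v')L_p(v)\quad\text{uniformly on }V\times V,
\]
where $L_p$ and $L_q$ are holomorphic in $V$ and not identically zero.
\end{lemma}

\begin{proof}
Let $h_p(x):=e^{ik\omega\cdot(x-p)}$ and $h_q(x):=e^{ik\theta\cdot(q-x)}$. By
\eqref{corner} and the choice of $V$,
\begin{equation}\label{decay}
|h_p(x)|+r^{-1}|\nabla h_p(x)|\le Ce^{-\delta r|x-p|/2},\qquad x\in\ov D,
\end{equation}
and the same holds at $q$. The function $c_pc_qF_r$ is given by the right-hand side of
\eqref{Aobs} or \eqref{Amed2}, with $h_p$ and $h_q$ in place of $E_\omega$ and
$E_{-\theta}$.

The first term of either formula is exponentially small in $r$, because
$|x-p|+|x-q|\ge|p-q|>0$. In the second term we insert cutoff functions $\chi_p$ and
$\chi_q$ with small supports, equal to $1$ near $p$ and $q$. The error is again
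exponentially small, since $(1-\chi_p)h_p$ and $(1-\chi_q)h_q$ are exponentially small
in $H^1(D)$. By Lemma \ref{kernel}, we obtain for some $c>0$
\[
c_pc_qF_r=\iint\Gamma_k(x,y)\,(\chi_qh_q)(x)\,(\chi_ph_p)(y)\,d\mu(x)\,d\mu(y)
+O(e^{-cr}).
\]
Divide by $c_pc_q$, and use $r(q-x)$ and $r(y-p)$ as new variables. By \eqref{decay}
and the bounds in Lemma \ref{blowup}, the error tends to zero and the tails of the
integral are uniformly small. Pass to a subsequence along which the magnified measures
converge at both corners. The continuity of $\Gamma_k$ gives the stated limit with
$L_p(v)=L(\lambda\zeta(b))$, and similarly for $L_q$. Neither function is identically
zero, by Lemma \ref{blowup}.
\end{proof}

Let $\Lambda:=\{(\omega,\omega):\omega\in\Sigma\}$ be the set of complex forward
directions. Every component of the zero set of $L_q(v')L_p(v)$ crosses the diagonal
$v'=v$. This leads to the first main result of this section.

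\begin{theorem}\label{tube}
Let $k\notin\cP\cup\{0\}$ be real, with $g(k)\ne0$. Let $B$ be holomorphic on
$\Sigma\times\Sigma$ and satisfy \eqref{type} and \eqref{recip}. Suppose that $R:=B/A$
is holomorphic near $\Lambda$. Then, for each compact set $X\subset V\times V$ and all
real $r$ with $|r|$ large, the function
\[
R_r(v',v):=R\big(\omega_r(v'),\omega_r(v)\big)
\]
is holomorphic near $X$ and satisfies $|R_r|\le e^{C|r|}$ on $X$.
\end{theorem}

\begin{proof}
We have $R(-\theta,-\omega)=R(\omega,\theta)$ and
$-\omega^\pm(s,b)=\omega^\mp(-s,b)$, so it suffices to treat $r>0$. It also suffices to
show that every sequence $r\to\infty$ has a subsequence along which the conclusion
holds.

Let $Z_r\subset V\times V$ be the set of poles of $R_r$. It is empty or a complex
hypersurface. It is contained in $\{F_r=0\}$ and does not meet the diagonal. We may
assume that $F_r\to F:=g(k)L_q(v')L_p(v)$, and that the closed sets $Z_r$ converge to a
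set $Z_\infty$ in the sense of Kuratowski.

Near any point of $V\times V$ choose linear coordinates $(z',z_4)$ and a relatively
compact polydisc $O'\times O$ such that $F\ne0$ on $\ov{O'}\times\pa O$. For large $r$,
the function $F_r(z',\cdot)$ has a fixed number of zeros in $O$ and none near $\pa O$.
So in this polydisc $Z_r$ is the zero set of a monic polynomial $W_r$ in $z_4$, of
bounded degree, whose coefficients are uniformly bounded holomorphic functions of $z'$.
By Montel's theorem, a subsequence of $W_r$ converges to a monic polynomial $W$. Its
zero set is $Z_\infty$. Hence $Z_\infty$ is empty or a hypersurface contained in
$\{F=0\}$.

Suppose that $Z_\infty$ is not empty. Then it contains $\gamma\times V$ or
$V\times\gamma$ for some curve $\gamma\subset V$. In particular, it contains a point of
the diagonal. The polynomial $W$ constructed at this point vanishes there. It does not
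vanish identically on the diagonal, because $L_q(v)L_p(v)\not\equiv0$. By Hurwitz's
theorem, $W_r$ has a zero on the diagonal for large $r$ in the subsequence. This is a
contradiction.

Thus $Z_r$ eventually leaves every compact subset of $V\times V$. By \eqref{type} and
Lemma \ref{blowup}, $|R_rF_r|\le e^{Cr}$ for large $r$. Cover $X$ by finitely many of
the polydiscs above. On $\ov{O'}\times\pa O$ the functions $|F_r|$ are bounded below.
The maximum principle in $z_4$ now gives the bound for $R_r$.
\end{proof}

\subsection{Zeros of the forward amplitude}

Write $f(\omega,k):=A(\omega,\omega;k)$. For $\I k>0$ the next lemma is the Herglotz
property mentioned in the introduction. We include a proof for our setting.

\begin{lemma}\label{herglotz}
If $d\in\Sp^2$, $\I k\ge0$ and $k\notin\cP\cup\{0\}$, then $f(d,k)\ne0$.
\end{lemma}

\begin{proof}
Let $\I k>0$. Let $u$ be the total field obtained from $S_k^{-1}$ or
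$(I-k^2T_k)^{-1}$, and write $u=E_d\,(1-w)$. For an obstacle we put $m=0$ and take all
volume integrals over $\Omega$. In both cases
\begin{equation}\label{w}
\Delta w+2ik\,d\cdot\nabla w=k^2m(1-w).
\end{equation}
For a medium, $4\pi f=k^2\int m(1-w)\,dx$. For an obstacle, $k^2$ is not a Dirichlet
eigenvalue of $D$, so $\pa_\nu u=S_k^{-1}E_d$. Hence $w=1$ on $\pa D$ and
$4\pi f=\langle\pa_\nu w,1\rangle$ by \eqref{Aobs2}.

The scattered field is the potential of a compactly supported distribution. Therefore,
for large $\rho=|x|$,
\[
|w|\le\frac C\rho\,e^{-\rho\,\I k\,|\hat x-d|^2/2},\qquad
|\nabla w|\le\frac C\rho\Big(|\hat x-d|+\frac1\rho\Big)e^{-\rho\,\I k\,|\hat x-d|^2/2}.
\]
The integrals of $|w|^2$, $|w||\nabla w|$ and $|\nabla w|^2$ over $\{|x|=\rho\}$ are
thus $O(\rho^{-1})$, $O(\rho^{-3/2})$ and $O(\rho^{-2})$. So the integrals below
converge, and there are no boundary terms at infinity. The number
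$J:=-i\int\bar w\,d\cdot\nabla w\,dx$ is real, because
$2\Rt(\bar w\,d\cdot\nabla w)=d\cdot\nabla|w|^2$ and $\int_{\pa D}d\cdot\nu\,ds=0$.
Multiplying \eqref{w} by $\bar w$ and integrating gives
\[
4\pi f(d,k)=k^2\int m|1-w|^2dx-\int|\nabla w|^2dx-2kJ .
\]
The two integrals do not both vanish, so $\I(f(d,k)/k)>0$.

Now let $k$ be real, and suppose that $f(d,k)=0$. By the optical theorem,
$A(\cdot,d)=0$. Rellich's lemma gives $u=E_d$ in $\Omega$. For an obstacle this
contradicts the boundary condition. For a medium, $u$ is continuous, so $u(q)\ne0$.
Also $\int h_qu\,d\mu=0$ for every $\theta=\omega_r(v')$. Dividing by $c_q(r)$ and
passing to the limit as in Lemma \ref{split}, we get $u(q)L_q\equiv0$. This is a
contradiction.
\end{proof}

We can now prove the second main result of this section.

\begin{theorem}\label{coprime}
For all $k>0$ outside a countable set, the common zeros of $f(\cdot,k)$ and
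$f(\cdot,k)^*$ in $\Sigma$ are isolated.
\end{theorem}

\begin{proof}
Let $\Pi(k)$ be an entire function which vanishes only on $\cP$ and cancels the poles
of $S_k^{-1}$ or $(I-k^2T_k)^{-1}$. Put $\tilde f:=\Pi f$ for an obstacle and
$\tilde f:=k^{-2}\Pi f$ for a medium. Then $\tilde f$ is holomorphic on
$\Sigma\times\C$. The function $\tilde f(\cdot,0)$ is a nonzero constant, since
$\langle S_0^{-1}1,1\rangle>0$ for an obstacle and $\int m\,dx>0$ for a medium.
Consider the analytic set
\[
\mathcal Z:=\{(\omega,k)\in\Sigma\times\C:\tilde f(\omega,k)=\tilde f(\omega,-k)=0\}.
\]
It does not meet $\Sigma\times\{0\}$. Let $Z$ be the union of its two-dimensional
irreducible components which are not of the form $\Sigma\times\{k\}$. We claim that $Z$
is empty.

If $d\in\Sp^2$ and $(d,k)\in Z$, then $k\in\cP\cup(-\cP)$ by Lemma \ref{herglotz}. For
each of these countably many $k$, the set $\{\omega:(\omega,k)\in Z\}$ is a proper
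analytic subset of $\Sigma$, so it meets $\Sp^2$ in a null set. Hence
\[
\rho(\omega):=\inf\{|k|:(\omega,k)\in Z\}
\]
is infinite for almost every $\omega\in\Sp^2$. Locally in $\omega$, the set $Z$ is the
zero set of a holomorphic function which is entire in $k$, and $\rho$ is the radius of
convergence at $k=0$ of its reciprocal. By Hartogs' theorem \cite{H}, $-\log\rho$ is
plurisubharmonic on $\Sigma$ or identically $-\infty$. In local coordinates $\Sp^2$ is
$\R^2\subset\C^2$, and a subset of $\R^2$ of positive measure is not pluripolar. Thus
$\rho\equiv\infty$, which proves the claim.

By \eqref{conj}, $f(\cdot,k)^*=f(\cdot,-k)$ for $k>0$. Suppose that
$\pm k\notin\cP$ and that these two functions have a common zero which is not isolated.
Then $\mathcal Z\cap(\Sigma\times\{k\})$ contains a germ of a curve. An irreducible
component of $\mathcal Z$ containing a branch of this germ is either $\Sigma\times\{k\}$
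or one-dimensional. In both cases it lies in $\Sigma\times\{k\}$. Since $\mathcal Z$ has
only countably many irreducible components, this happens for only countably many $k$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

Let $A$, $\cP$, $g$ and $f$ belong to the first scatterer. Let $\cE$ consist of the
exceptional wave numbers of Theorem \ref{coprime}, together with those $k>0$ for which
$k$ or $-k$ lies in $\cP$ or is a zero of $g$. By Lemma \ref{kernel}, $\cE$ is countable.
We fix $k\in(0,\infty)\setminus\cE$ and write $f=f(\cdot,k)$.

We use two facts about entire functions of one variable \cite{Levin}. First, if a
quotient of functions of exponential type is entire, then it is of exponential type.
Second, by the Phragm\'en--Lindel\"of theorem, a function of exponential type which is
bounded on the sides of a sector of opening less than $\pi$ is bounded in the sector.

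\begin{proof}[Proof of Theorem $\ref{main2}$]
\emph{Step 1: the forward amplitude.} By \eqref{optical}, $B(d,d)$ and $f(d)$ have the
same imaginary part for $d\in\Sp^2$. They also have the same modulus, so
$(\Rt B(d,d))^2=(\Rt f(d))^2$. By real-analyticity, $\Rt B(d,d)=\pm\Rt f(d)$ with one
sign on all of $\Sp^2$. Replacing $B$ by $-B^*$ if necessary, we may assume that
\begin{equation}\label{diag}
B=A=f,\qquad B^*=A^*=f^*\qquad\text{on }\Lambda .
\end{equation}

\emph{Step 2: the quotient near $\Lambda$.} The equality of the moduli extends to
$AA^*=BB^*$ on $\Sigma\times\Sigma$. Thus
\[
R:=B/A=A^*/B^* .
\]
At a point of $\Lambda$ write $R=P/Q$ with relatively prime germs $P$ and $Q$. Then $P$
divides $B$ and $A^*$, while $Q$ divides $A$ and $B^*$. By \eqref{diag}, every zero of
$P|_\Lambda$ or $Q|_\Lambda$ is a common zero of $f$ and $f^*$. Such zeros are isolated
by Theorem \ref{coprime}. But a holomorphic function of two variables has no isolated
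zeros. Hence $P$ and $Q$ do not vanish at the chosen point.

So $R$ and $1/R$ are holomorphic near $\Lambda$. Since $f\not\equiv0$, we have $R=1$ on
$\Lambda$. Let $\phi:=\log R$ be the branch near $\Lambda$ which vanishes on $\Lambda$.

\emph{Step 3: $\phi$ is affine along the lines of $\Sigma$.} Fix a sign in
\eqref{chart}. For $j\ge2$ and $l\ge0$ consider the entire function on $\C^2$
\[
\phi_{jl}(s,b):=\pa_{s'}^j\pa_{b'}^l\,
\phi\big(\omega^\pm(s',b'),\omega^\pm(s,b)\big)\Big|_{s'=s,\ b'=b}.
\]
Fix $b$ such that $|b|<\varepsilon/4$ and $f(\omega^\pm(\cdot,b))\not\equiv0$. The
second condition excludes only a discrete set of $b$. Since $\phi=\log B-\log A$,
it follows from \eqref{diag} that $f(\omega^\pm(s,b))^{j+l}\phi_{jl}(s,b)$ is a
polynomial in the derivatives of $A$ and $B$ in the chart, evaluated on the diagonal.
By \eqref{type} and Cauchy's estimates, these derivatives are of exponential type in
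$s$. Hence $\phi_{jl}(\cdot,b)$ is of exponential type.

Let $V'$ be the polydisc concentric with $V$ of radius $\varepsilon/2$. Apply Theorem
\ref{tube} to $R=B/A$. By \eqref{conj}, we may also apply it to $1/R=B^*/A^*$ with $-k$
in place of $k$; this only changes the sign of $r$ in $\omega_r$. We find that, for real
$r$ with $|r|$ large, $R_r$ is holomorphic and has no zeros in $V'\times V'$, and
\[
\big|\log|R_r|\big|\le C|r|\quad\text{in }V'\times V'.
\]
Let $\log R_r$ be the branch which vanishes on the diagonal. By the
Borel--Carath\'eodory inequality and Cauchy's estimates, each of its derivatives is
$O(|r|)$ on compact subsets of $V'\times V'$. Since $s'=r\lambda'/(ik)$, this gives
\[
|\phi_{jl}(s,b)|\le C|s|^{1-j}\qquad\text{for}\quad s=\frac{r\lambda}{ik},\quad
|\lambda-1|<\frac\varepsilon4,\quad r\in\R,\quad |r|\text{ large}.
\]
Thus $\phi_{jl}(\cdot,b)$ tends to zero at infinity in two opposite open sectors. The
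two remaining sectors have opening less than $\pi$. So $\phi_{jl}(\cdot,b)$ is bounded,
and by Liouville's theorem it vanishes.

It follows that $\phi_{jl}\equiv0$ on $\C^2$ for all $j\ge2$ and $l\ge0$. By Taylor's
formula,
\begin{equation}\label{affine}
\pa_{s'}^2\,\phi\big(\omega^\pm(s',b'),\omega\big)=0
\end{equation}
near the diagonal, for both signs.

\emph{Step 4: identification of $\phi$.} A dense open subset of $\Sigma$, which is
invariant under $\theta\mapsto-\theta$, is parametrized by
\[
\theta=\frac{\big(1-ab,\ i(1+ab),\ a+b\big)}{a-b}
=\omega^+\Big(\frac1{a-b},b\Big)=\omega^-\Big(\frac1{a-b},a\Big),\qquad a\ne b .
\]
By \eqref{affine}, the function $(a-b)\phi(\theta,\omega)$ is locally affine in $a$ and
affine in $b$. So it is a linear combination of $1$, $a$, $b$ and $ab$. This says that
$\phi(\cdot,\omega)$ is a linear combination of $1,\theta_1,\theta_2,\theta_3$. By
\eqref{recip}, the same holds in the variable $\omega$. Hence, near some point of
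$\Lambda$,
\[
\phi(\theta,\omega)=\theta\cdot M\omega+\alpha\cdot\theta+\beta\cdot\omega+c,
\]
with a constant matrix $M$, vectors $\alpha,\beta\in\C^3$ and $c\in\C$. With this
polynomial $\phi$, the identity $B=e^\phi A$ holds on all of $\Sigma\times\Sigma$.

For $(y,b',b)$ in a dense subset of $\C^3$, the function $A$ does not vanish identically
on the line $s\mapsto(\omega^+(s+y,b'),\omega^+(s,b))$. Then $e^\phi$ is of exponential
type on this line, so the coefficient $\zeta(b')\cdot M\zeta(b)$ of $s^2$ in $\phi$ is
zero. The vectors $\zeta(b)$ span $\C^3$, and therefore $M=0$. Since $\phi=0$ on
$\Lambda$, we have $c=0$ and $\alpha=-\beta$. Since $|e^\phi|=1$ on $\Sp^2\times\Sp^2$,
we have $\beta=ik\ell$ with $\ell\in\R^3$. Thus $B=e^{ik\ell\cdot(\omega-\theta)}A$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $A_2\in\cA_k$ be the extension of $u_2^\infty$. By Theorem \ref{main2} and
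\eqref{TI}, either $A_2=A_\ell$ or $A_2=-A_\ell^*$, where $A_\ell$ belongs to the first
scatterer translated by some $\ell\in\R^3$. In case (ii), $n_2\not\equiv1$ because
$A\not\equiv0$.

If $A_2=-A_\ell^*$, then $\Rt A_2(\bar\omega,\omega)=-\Rt A_\ell(\omega,\bar\omega)$
for all $\omega\in\Sigma$. This contradicts Lemma \ref{sign}, applied to both
scatterers. Hence $A_2=A_\ell$, so the two far-field patterns agree for all directions,
including their phases.

In case (i), Schiffer's theorem \cite[Theorem 5.1]{CK} gives $D_2=D_1+\ell$. Its proof
applies to Lipschitz obstacles, since the total fields are locally in $H^1$ and
continuous up to the boundary. In case (ii), the uniqueness theorem for bounded
refractive indices at a fixed frequency \cite[Theorem 6.26]{Kirsch} gives
$n_2=n_1(\cdot-\ell)$.
\end{proof}

\section{Conclusion}\label{sec5}

For sound-soft obstacles and admissible media with two opposite corners, we have shown
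that translation is the only ambiguity in the phaseless far-field data of single plane
waves, at each wave number outside a countable set. For these scatterers and wave
numbers, the superpositions used in \cite{XZZ} are needed only to find the location.

This does not settle the problem for all scatterers. The corners are essential in
Lemma \ref{split}, so smooth obstacles are not covered. We have not shown that $\cE$ can
be taken empty or discrete, and we know of no scatterer in our class for which
uniqueness fails at some wave number. Step 1 uses the optical theorem and therefore
excludes absorption. Sound-hard obstacles and electromagnetic waves would require a
different analysis at the corners.

\end{document}
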